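\documentclass[twoside,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\boR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\title{Critical exponents for the annealed pinning model with long-range
correlations\footnote{\emph{Keywords}: pinning model, correlated disorder,
inducing, renewal equation, Kac's formula, FKG inequality.
\emph{2020 Mathematics Subject Classification:} 60K35, 60K05, 82B44, 37D35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

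\begin{abstract}
We study the annealed pinning model in a Gaussian environment whose
correlations decay like $n^{-a}$. Its critical exponent was known for $a>2$.
We treat the range $1<a\leq 2$, and prove the prediction of Berger and
Toninelli that the critical behavior changes when $a<2\min(\alpha,1)$, where
$\alpha$ is the tail exponent of the return time. For positive convex
correlations and $\alpha<1$, the disorder strength has a threshold $\beta_c$,
which vanishes exactly when $a\leq 2\alpha$: the exponent is $1/\alpha$ below
$\beta_c$, and the transition is of first order above it. For negative
correlations, the exponent is $\max(1/\alpha,2/a)$ at every disorder strength.
The proof induces on the contact set, and uses Kac's formula and the FKG
inequality in place of a spectral gap.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

A pinning model is a renewal process which collects a reward at each renewal.
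When all rewards are equal to $h$, the model is solvable: if the return time
has tail exponent $\alpha$, the free energy vanishes at its critical point with
exponent $\nu=\max(1,1/\alpha)$ (see \cite{Gia}). When the rewards are random,
the usual first step is to study the \emph{annealed} model, whose partition
function is averaged over the rewards. For independent rewards this gives back
the solvable model. For Gaussian rewards with correlations $\rho_n$, it gives a
gas of renewal points with pair interaction $\rho$, which is no longer solvable.

Suppose that $|\rho_n|$ is of order $n^{-a}$. Berger \cite{Ber} and Poisat
\cite{Poi} proved that the annealed exponent is still $\nu$ when $a>2$, or more
generally when $\sum n|\rho_n|<\infty$. The annealed free energy is finite as
soon as $a>1$, but to our knowledge its exponent has not been determined for
$1<a\leq 2$ (see the review in \cite{LSWZ}). Berger and Toninelli \cite{BT}
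predicted that the annealed critical behavior differs from the homogeneous one
when $1<a<2/\nu$, which is the threshold of the Weinrib--Halperin criterion
\cite{WH}. They proved the corresponding statement for a hierarchical model,
without identifying the new behavior. The case of negative correlations is
raised as an open question in \cite{BP}. For a different, non-Gaussian
environment, a change of the annealed exponent at strong disorder was found in
\cite{CCP}.

In this paper we prove the prediction of Berger and Toninelli and identify the
new behavior. It depends on the sign of the correlations. Positive correlations
make the transition discontinuous, while negative ones produce the
Weinrib--Halperin exponent $2/a$. We also show that, for positive convex
correlations, the exponent $1/\alpha$ is lost at strong disorder in the whole
range $1<a\leq 2$.

The guiding idea comes from the work of Sarig \cite{Sar} and Gou\"ezel
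\cite{Gou} on intermittent maps. One induces on a set where the system is
simpler, perturbs the first return operators, and comes back to the original
system through a renewal equation. The exponent is then dictated by the tail of
the return time in the induced system. In our problem this tail is unknown,
since the interaction modifies it, and most of the work consists in finding it.

\subsection{The result for Gaussian environments}

\subsubsection{Definition of the model}

Let $\tau$ be a renewal process starting from $0$, with expectation
$\mathbf E$, whose increments have law $K$ on $\N=\{1,2,\dots\}$. We assume
that $K(n)>0$ for all $n$, and that $K(n)\sim c_Kn^{-1-\alpha}$ with $c_K>0$
and $\alpha>0$. The points of $\tau$ are called \emph{contacts}, and
$\delta_n=1_{n\in\tau}$. Let $(\omega_n)$ be a centered stationary Gaussian
sequence, independent of $\tau$, with $\mathbb E(\omega_0\omega_n)=\rho_n$ and
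$\rho_0=1$. For $\beta\geq0$ and $h\in\mathbb R$, the annealed partition
function is
\begin{align*}
Z_N&=\mathbb E\,\mathbf E\Bigl[e^{\sum_{n=1}^N(\beta\omega_n+h)\delta_n}
\,\delta_N\Bigr]\\
&=\mathbf E\Bigl[\exp\Bigl(\bigl(h+\tfrac{\beta^2}{2}\bigr)\sum_{n=1}^N\delta_n
+\beta^2\sum_{1\leq m<n\leq N}\rho_{n-m}\delta_m\delta_n\Bigr)\delta_N\Bigr].
\end{align*}
The \emph{annealed measure} is the law of $\tau$ weighted by the last integrand
and normalized. The free energy is $F(\beta,h)=\limsup N^{-1}\log Z_N\geq0$, and
the critical point is $h_c(\beta)=\sup\{h : F(\beta,h)=0\}$. We are interested
in
\[
f_\beta(u)=F(\beta,h_c(\beta)+u)\qquad\text{as }u\downarrow0 .
\]
The \emph{critical exponent} is $\lim\log f_\beta(u)/\log u$. The transition is
of \emph{first order} if $f_\beta(u)\sim Cu$ for some $C>0$.

We write $A\asymp B$ when $A/B$ is bounded away from $0$ and $\infty$.
Throughout the paper we assume that, for $n\geq1$,
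\begin{equation}\label{hyp}
\rho_n=\varsigma J(n)+\epsilon(n),
\end{equation}
where $\varsigma=\pm1$, the sequence $J$ is convex, $J(n)\asymp n^{-a}$ with
$a>1$, and $\sum n|\epsilon(n)|<\infty$. This covers every sequence
$\rho_n=\pm cn^{-a}+O(n^{-2-\eta})$ with $c,\eta>0$. We call the correlations
\emph{positive} if $\varsigma=1$, \emph{negative} if $\varsigma=-1$, and
\emph{convex} if $\varsigma=1$ and $\epsilon=0$.

\subsubsection{Main results}

\begin{thm}[Convex correlations]\label{thm_convex}
Assume that the correlations are convex and that $\alpha<1$. There exists
$\beta_c\in[0,\infty]$, equal to $0$ if and only if $a\leq2\alpha$, and equal
to $\infty$ if and only if $a>2$, with the following properties.
\begin{enumerate}
\item If $\beta<\beta_c$, then $f_\beta(u)\sim C_\beta u^{1/\alpha}$ for some
$C_\beta>0$.
\item If $\beta>\beta_c$, the transition is of first order.
\item If $\beta=\beta_c\in(0,\infty)$, then $f_\beta(u)\geq cu^{2/a}$ for some
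$c>0$ and all small $u$. If moreover $a=2$, the transition is of first order.
\end{enumerate}
\end{thm}

\begin{thm}[Negative correlations]\label{thm_neg}
Assume that the correlations are negative and that $\min(\alpha,a/2)<1$. For
every $\beta>0$, the critical exponent is $\max(1/\alpha,2/a)$. More precisely,
$f_\beta(u)\asymp u^{1/\alpha}$ if $a>2\alpha$, while if $a<2\alpha$ there are
$c,C>0$ such that, for small $u$,
\[
cu^{2/a}\leq f_\beta(u)\leq Cu^{2/a}|\log u|^{1/a}.
\]
\end{thm}

For positive correlations, convexity is not needed to locate the threshold
of \cite{BT}.

\begin{thm}[Positive correlations]\label{thm_pos}
Assume that the correlations are positive. If $a<2\min(\alpha,1)$, the
transition is of first order for every $\beta>0$. If $\alpha<1$ and
$a>2\alpha$, then $f_\beta(u)\asymp u^{1/\alpha}$ for all small enough $\beta$.
\end{thm}

When $\alpha>1$, the homogeneous transition is already of first order. The
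change is then visible at the critical point itself, where the number of
contacts of the homogeneous model tends to infinity with $N$. In the next
statement we set $\beta_c=0$ if $\alpha\geq1$.

\begin{thm}[Contacts at the critical point]\label{thm_contacts}
Assume that the correlations are convex, that $a<2$ and that $\beta>\beta_c$.
There are $c,C>0$ such that, for $h=h_c(\beta)$ and all $N,k\geq1$, the
annealed measure of $\{\sum_{n=1}^N\delta_n\geq k\}$ is at most
$Ce^{-ck^{2-a}}$.
\end{thm}

\begin{rmq}
For $a<2$, we obtain only a lower bound on $f_\beta$ at the single value
$\beta=\beta_c$. We also do not know whether the logarithm in Theorem
\ref{thm_neg} can be removed.
\end{rmq}

\subsection{Application to classical environments}

The standard example of summable negative correlations is the fractional
Gaussian noise with Hurst index $H<1/2$.

\begin{cor}
Let $\omega$ be the fractional Gaussian noise with Hurst index $H\in(0,1/2)$.
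For all $\alpha>0$ and $\beta>0$, the annealed critical exponent is
$\max\bigl(\frac1\alpha,\frac1{1-H}\bigr)$.
\end{cor}

\begin{proof}
For $n\geq1$,
\[
\rho_n=\tfrac12\bigl((n+1)^{2H}-2n^{2H}+(n-1)^{2H}\bigr)
=-H(1-2H)n^{2H-2}+O(n^{2H-4}).
\]
Hence Theorem \ref{thm_neg} applies with $a=2-2H$.
\end{proof}

Here are some consequences for positive correlations.
\begin{enumerate}
\item The sequence $\rho_n=(1+n)^{-a}$ is convex, and it is a covariance by
P\'olya's criterion. If $1/2<\alpha<1$ and $1<a\leq2\alpha$, arbitrarily weak
disorder turns the continuous transition into a first order one. This includes
the marginal case $a=2\alpha$.
\item For the returns of the simple random walk on $\Z$, observed at even
times, $\alpha=1/2$. With the same $\rho$ and any $a\in(1,2]$, the exponent is
$2$ at weak disorder and $1$ at strong disorder. So the results of
\cite{Ber,Poi}, which hold for all $\beta$, fail for every $a\in(1,2]$.
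\item The covariance $\rho_n=(1+n^2)^{-a/2}$ equals $n^{-a}+O(n^{-a-2})$, and
is therefore covered by Theorem \ref{thm_pos}.
\end{enumerate}

\subsection{Strategy of the proof}

Inducing on the contact set means describing a configuration by its sequence of
gaps, as in \cite{Poi}. The renewal equation then expresses $f_\beta$ in terms
of the growth rate of a perturbed first return operator. The derivative of this
growth rate is the mean gap in a Gibbs state of the induced system.

In \cite{Gou}, the induced operator has a spectral gap, and Wiener's Lemma
transfers its properties to the original system. These tools are not available
here, because the variations of the induced potential are of order $k^{1-a}$
and are not summable when $a\leq2$. Instead, we induce a second time, on the
gaps longer than $n$. Kac's formula bounds the number of contacts near such a
gap, hence the energy needed to double it. This controls the tail of the return
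time from one scale to the next, with no mixing assumption.

This estimate is proved in Section \ref{sec_abstract}. Section
\ref{sec_induced} contains the renewal equation and, for convex correlations, a
differential inequality in $\beta^2$. The theorems are proved in Section
\ref{sec_proofs}. From now on we write $b=\beta^2$.

\section{An abstract theorem on long gaps}\label{sec_abstract}

In this section, constants depend only on $K$ and $J$. We write $\mu(g)$ for
the integral of a function $g$ against a measure $\mu$.

\subsection{The result}

Let $X=\N^{\Z}$. A point $x\in X$ is the sequence of gaps of a bi-infinite
contact set. The shift is the induced map, and $x_0$ is the return time. Write
$y=(x_i)_{i\neq0}$ and
\[
L_i=x_{-i}+\dots+x_{-1},\qquad R_j=x_1+\dots+x_j,\qquad L_0=R_0=0 .
\]
For $n\geq1$, set
\begin{align*}
V_n(y)&=\sum_{i,j\geq0}\bigl(J(L_i+R_j+1)-J(L_i+R_j+n)\bigr),\\
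E_n(y)&=\sum_{i,j\geq0}\bigl(\epsilon(L_i+R_j+n)-\epsilon(L_i+R_j+1)\bigr).
\end{align*}
Thus $-\varsigma V_n+E_n$ is the change of the pair interaction when $x_0$ is
stretched from $1$ to $n$. We will see that these series converge, and that
$|E_n|\leq\Delta:=2\sum m|\epsilon(m)|$.

For $b,s\geq0$, a \emph{Gibbs state} with parameters $(b,s)$ is a
shift-invariant probability measure $\mu$ on $X$ such that, for all $n$,
\begin{equation}\label{gibbs}
\mu(x_0=n,\dd y)=\frac{K(n)}{K(1)}\,e^{-s(n-1)}\,
e^{-\varsigma bV_n(y)+bE_n(y)}\,\mu(x_0=1,\dd y).
\end{equation}
For such a state, we write
\[
p(n)=\mu(x_0=n),\qquad Q_n=\mu\bigl(1_{x_0=1}\,e^{-\varsigma bV_n}\bigr).
\]
For bounded $b$ and $s$, \eqref{gibbs} gives $p(n)\asymp K(n)e^{-sn}Q_n$. So
$Q_n$ measures the effect of the interaction on the tail of the return time.

\begin{thm}\label{thm_abstract}
For every Gibbs state with parameters $(b,s)$ and every $n\geq1$,
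\[
|Q_{2n}-Q_{4n}|\leq C\sqrt b\;e^{b\Delta+8sn}\,n^{\alpha-a/2}.
\]
\end{thm}

\subsection{Properties of the interaction}

Since $J$ is convex, positive and tends to $0$, it is strictly decreasing. By
convexity, $J(m)-J(m+1)$ is at most the average decrement of $J$ between
$\lceil m/2\rceil$ and $m+1$. Hence
\begin{equation}\label{gradient}
0<J(m)-J(m+1)\leq Cm^{-a-1}.
\end{equation}

\begin{lem}\label{lem_V}
The series $V_n$ and $E_n$ converge uniformly in $y$, and $|E_n|\leq\Delta$.
The function $V_n$ is nonincreasing in each gap and nondecreasing in $n$, and
\[
0\leq V_n\leq v_n:=\sum_{m\geq1}\min(m,n-1)J(m).
\]
Moreover $v_n=o(n)$, and $v_n$ is bounded if $a>2$.
\end{lem}

\begin{proof}
By convexity, $d\mapsto J(d+1)-J(d+n)$ is nonnegative and nonincreasing. As
$L_i+R_j\geq i+j$, the series $V_n$ is dominated termwise by a series with sum
$\sum_{d\geq0}(d+1)(J(d+1)-J(d+n))=v_n$. For $E_n$, use in addition that
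$L_i+R_j$ takes each value $d$ at most $d+1$ times. The last assertions follow
from $J(m)\asymp m^{-a}$ and $a>1$.
\end{proof}

We now bound $V_n$ from below. Fix an integer $B$ such that
$J(Bm)\leq J(m)/2$ for all $m$. Let
\[
N^-(\ell)=\#\{i\geq0: L_i<\ell\},\qquad N^+(\ell)=\#\{j\geq0: R_j<\ell\}.
\]
The symbol $\sum^*$ denotes a sum over the powers of two $\ell=1,2,4,\dots$
with $\ell\leq n/(2B)$.

\begin{lem}\label{lem_lower}
There is $c>0$ such that
\begin{equation}\label{lower}
V_n\geq c\sum\nolimits^*\ell^{-a}N^-(\ell)N^+(\ell).
\end{equation}
Let $\lambda$ be any probability measure on the sequences $y$, and set
$M(\ell)=\sup_{i\neq0}\lambda(x_i\wedge\ell)$. Then
\[
\lambda(V_n)\geq c\sum\nolimits^*\frac{\ell^{2-a}}{M(\ell)^2},
\qquad\text{and}\qquad
\lambda\Bigl(V_n\geq c\,\frac{n^{2-a}}{M(n)^2}\Bigr)\geq\frac12
\quad\text{if }n\geq2B .
\]
\end{lem}

\begin{proof}
Consider a pair $(i,j)$ and let $d=L_i+R_j$. It is counted in
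$N^-(\ell)N^+(\ell)$ only if $d+1\leq2\ell$. If this happens for some $\ell$ in
the sum, then $B(d+1)\leq n$, so that its term in $V_n$ is at least $J(d+1)/2$.
This is at least $c\sum\ell^{-a}$, the sum being over all powers of two
$\ell\geq(d+1)/2$. This proves \eqref{lower}.

Let $j=\lfloor\ell/(4M(\ell))\rfloor$. Since
$R_j\wedge\ell\leq\sum_{i=1}^j x_i\wedge\ell$, we have
$\lambda(R_j\geq\ell)\leq1/4$, and similarly for $L_j$. Thus, with probability
at least $1/2$, both $N^-(\ell)$ and $N^+(\ell)$ are at least
$j+1\geq\ell/(4M(\ell))$. The first estimate follows by integrating
\eqref{lower}. For the second one, keep only the largest $\ell$ and use
$M(\ell)\leq M(n)$.
\end{proof}

\subsection{Inducing on long gaps}

The next lemma is a weighted form of Kac's formula for the set
$\{x_0\geq n\}$. It uses only invariance under the shift.

\begin{lem}\label{lem_kac}
For every shift-invariant probability measure $\mu$ on $X$ and every $n\geq1$,
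\[
\mu\Bigl(1_{x_0\geq n}\sqrt{V_{4n}-V_n}\Bigr)\leq Cn^{-a/2}.
\]
\end{lem}

\begin{proof}
Let $r=(a+1)/2>1$, and set $S^-=\sum_{i\geq0}(L_i+n)^{-r}$ and
$S^+=\sum_{j\geq0}(R_j+n)^{-r}$. By \eqref{gradient} and the inequality
$(L+R+n)^2\geq(L+n)(R+n)$,
\[
V_{4n}-V_n\leq Cn\sum_{i,j\geq0}(L_i+R_j+n)^{-a-1}\leq Cn\,S^-S^+ .
\]
Hence $\sqrt{V_{4n}-V_n}\leq C\sqrt n\,(S^-+S^+)$. Shifting the term of index
$j$ by $j$ steps gives
\[
\mu(1_{x_0\geq n}S^+)
=\mu\Bigl(\sum_{j\geq0}1_{x_{-j}\geq n}\,(x_{-j+1}+\dots+x_0+n)^{-r}\Bigr).
\]
Consider the $t$-th index $j$ with $x_{-j}\geq n$. Exactly $t-1$ of the gaps
$x_{-j+1},\dots,x_0$ are at least $n$, so the corresponding term is at most
$(tn)^{-r}$. Therefore $\mu(1_{x_0\geq n}S^+)\leq Cn^{-r}$. The same bound holds
for $S^-$, and $\sqrt n\,n^{-r}=n^{-a/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abstract}]
Let $I=[n,2n)$ if $\varsigma=1$, and $I=[4n,8n)$ if $\varsigma=-1$. In both
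cases, for $m\in I$, the function $e^{-\varsigma bV_m}$ dominates
$e^{-\varsigma bV_{2n}}$ and $e^{-\varsigma bV_{4n}}$. Since
$1-e^{-t}\leq\sqrt t$,
\[
\bigl|e^{-\varsigma bV_{2n}}-e^{-\varsigma bV_{4n}}\bigr|
\leq e^{-\varsigma bV_m}\sqrt{b(V_{4n}-V_n)} .
\]
Multiply by $K(m)$, integrate against $\mu(x_0=1,\dd y)$ and use
\eqref{gibbs}. This gives
\[
K(m)\,|Q_{2n}-Q_{4n}|
\leq\sqrt b\,e^{b\Delta+8sn}\,\mu\Bigl(1_{x_0=m}\sqrt{V_{4n}-V_n}\Bigr).
\]
Now sum over $m\in I$, and apply Lemma \ref{lem_kac} together with
$\sum_{m\in I}K(m)\geq cn^{-\alpha}$.
\end{proof}

\section{Results for the induced system}\label{sec_induced}

\subsection{The renewal equation}

For a finite nonempty interval $I\subset\Z$, write $x_I=\sum_{i\in I}x_i$. For
a finite interval $\Lambda$, let $U_\Lambda=\sum_{I\subset\Lambda}\rho_{x_I}$,
where $I$ runs over the nonempty subintervals. For $s\geq0$, let
$\mu_{\Lambda,b,s}$ be the probability measure on $\N^\Lambda$ proportional to
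\[
e^{bU_\Lambda(x)}\prod_{i\in\Lambda}K(x_i)e^{-sx_i}.
\]
We denote by $W_k(b,s)$ the total mass of this weight when $\Lambda=[1,k]$,
with $W_0=1$.

Let $\rho_j^*=\sup_{n\geq j}|\rho_n|$, which is summable by \eqref{hyp}.
Cut $[1,k]$ into blocks of length $l$, and delete from $U_{[1,k]}$ the
intervals which are not contained in a block. This changes it by at most
$k\sum_j\min(1,j/l)\rho_j^*$, and the last sum tends to $0$ as $l\to\infty$.
It follows that
\[
P(b,s)=\lim_{k\to\infty}\frac1k\log W_k(b,s)
\]
exists, and that the convergence is uniform for $s$ in bounded subsets of
$[0,\infty)$. So $P$ is continuous and convex in $s\in[0,\infty)$. It is
Lipschitz in $b$, with constant $\sum\rho_j^*$. Set
\[
D_b(s)=P(b,0)-P(b,s).
\]
This function is concave. As gaps are at least $1$, we have
$D_b(s')-D_b(s)\geq s'-s$ for $s'>s$, so $D_b$ is a homeomorphism of
$[0,\infty)$.

\begin{lem}\label{lem_renewal}
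We have $h_c(\beta)=-b/2-P(b,0)$, and $f_\beta$ is the inverse function of
$D_b$.
\end{lem}

\begin{proof}
A configuration with $k+1$ contacts in $[1,N]$, the last one at $N$, consists
of a first gap, which does not interact, followed by $k$ interacting gaps.
Therefore
\begin{equation}\label{renewal}
\sum_{N\geq1}e^{-sN}Z_N
=\Bigl(\sum_nK(n)e^{-sn}\Bigr)\sum_{k\geq0}e^{(k+1)(h+b/2)}\,W_k(b,s).
\end{equation}
Let $s>0$. The left-hand side converges if $s>F(\beta,h)$ and diverges if
$s<F(\beta,h)$. The right-hand side converges if $h+b/2+P(b,s)<0$ and diverges
if this quantity is positive. Both assertions follow.
\end{proof}

\begin{rmq}
On functions of finite sequences of gaps, define first return operators by
$\boR_ng(x)=K(n)e^{b\Phi(n,x)}g(n,x)$, where
$\Phi(x_1,\dots,x_k)=\sum_{j\leq k}\rho_{x_1+\dots+x_j}$. Let
$\boR(z)=\sum z^n\boR_n$. Then $W_k(b,s)$ is the value of $\boR(e^{-s})^k1$ at
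the empty sequence. Thus \eqref{renewal} is the expansion of
$(I-e^{h+b/2}\boR(e^{-s}))^{-1}$, as in \cite{Sar,Gou}, and $e^{P(b,s)}$ plays
the role of the perturbed eigenvalue.
\end{rmq}

If $0\in\Lambda$, the measure $\mu_{\Lambda,b,s}$ satisfies \eqref{gibbs} with
the sums $V_n$ and $E_n$ restricted to the pairs $(i,j)$ such that
$[-i,j]\subset\Lambda$. We write $V_{n,\Lambda}$ for the restricted version of
$V_n$. The monotonicity properties and bounds of Lemma \ref{lem_V} hold for the
restricted sums. So does \eqref{lower}, if $N^\pm$ are restricted in the same
way.

\begin{lem}\label{lem_state}
If $D_b$ is differentiable at $s>0$, there is a Gibbs state $\mu$ with
parameters $(b,s)$ such that $\mu(x_0)=D_b'(s)$.
\end{lem}

\begin{proof}
Consider the measures $\frac1k\sum_{i=1}^k\mu_{[1-i,k-i],b,s}$, with the
missing gaps set equal to $1$. By the restricted form of \eqref{gibbs}, a gap
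takes a value $n\geq2$ with probability at most
$K(1)^{-1}e^{-s(n-1)+b(v_n+\Delta)}$. Since $v_n=o(n)$, the gaps have uniform
exponential tails. Let $\mu$ be a weak limit point as $k\to\infty$. It is
shift-invariant, and it satisfies \eqref{gibbs} because $V_n$ and $E_n$
converge uniformly. Its mean gap is a limit point of
$-k^{-1}\partial_s\log W_k(b,s)$. By convexity, this sequence converges to
$D_b'(s)$.
\end{proof}

As $D_b(s)=\int_0^sD_b'(t)\dd t$, any bound on the mean gap of Gibbs states
gives a bound on $D_b$, and hence on $f_\beta$.

\subsection{Some technical estimates: the convex case}

In the rest of Section \ref{sec_induced}, the correlations are convex.

We use the FKG inequality \cite{FKG}: if a positive probability $w$ on a finite
product of finite chains satisfies
$w(x\vee x')w(x\wedge x')\geq w(x)w(x')$, then nondecreasing functions are
nonnegatively correlated under $w$. By truncation, this extends to $\N^\Lambda$
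and bounded functions. In particular, multiplying such a measure by a bounded
positive nonincreasing function, and normalizing, makes it stochastically
smaller.

The integers $x_I$ and $x'_I$ lie between $(x\wedge x')_I$ and
$(x\vee x')_I$, and the two pairs have the same sum. As $J$ is convex, the FKG
condition holds for $\mu_{\Lambda,b,s}$. It also holds for the conditional law
$\nu^n_{\Lambda,b,s}$ of the other gaps given $x_0=n$, and for products of
such measures. Since each $J(x_I)$ is a nonincreasing function, we obtain:
\begin{enumerate}
\item[(M1)] The measures $\mu_{\Lambda,b,s}$ and $\nu^n_{\Lambda,b,s}$ decrease
stochastically when $b$ or $s$ increases. Their marginals decrease when
$\Lambda$ increases.
\item[(M2)] If $\Lambda_1,\Lambda_2\subset\Lambda\setminus\{0\}$ are disjoint
intervals, the marginal of $\nu^n_{\Lambda,b,s}$ on $\Lambda_1\cup\Lambda_2$ is
stochastically smaller than $\mu_{\Lambda_1,b,s}\otimes\mu_{\Lambda_2,b,s}$.
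\end{enumerate}
By (M1), all these measures are dominated by the product of the laws $K$, and
the monotone limits
\[
\mu_{b,s}=\lim_{\Lambda\uparrow\Z}\mu_{\Lambda,b,s}\quad(s>0),\qquad
\mu_b=\lim_{s\downarrow0}\mu_{b,s}
\]
exist. They are Gibbs states, with parameters $(b,s)$ and $(b,0)$. The state
constructed in Lemma \ref{lem_state} is $\mu_{b,s}$, so that
\begin{equation}\label{Dint}
D_b(s)=\int_0^s\mu_{b,t}(x_0)\dd t .
\end{equation}
By monotone convergence, $D_b(s)/s\to\mu_b(x_0)$ as $s\to0$. Hence \emph{the
transition is of first order if and only if $\mu_b(x_0)<\infty$}.

Let
\[
q_{n,\Lambda}(b,s)=\nu^1_{\Lambda,b,s}\bigl(e^{-bV_{n,\Lambda}}\bigr).
\]
By (M1) and Lemma \ref{lem_V}, it is nonincreasing in $n$, $b$, $s$ and
$\Lambda$. Define successively
\[
q_n(b,s)=\lim_{\Lambda\uparrow\Z}q_{n,\Lambda}(b,s),\qquad
q_n(b)=\lim_{s\downarrow0}q_n(b,s),\qquad
q_\infty(b)=\lim_{n\to\infty}q_n(b).
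\]
The first two quantities are the ratios $Q_n/p(1)$ for $\mu_{b,s}$ and for
$\mu_b$. Equation \eqref{gibbs} shows that the conditional probability of
$\{x_0=1\}$ given $y$ is at least $K(1)$, and that
\begin{equation}\label{gaplaw}
\mu_{b,s}(x_0=n)=\frac{\mu_{b,s}(x_0=1)}{K(1)}\,K(n)e^{-s(n-1)}q_n(b,s).
\end{equation}
The same formula holds for $\mu_b$, with $s=0$ and $q_n(b)$.

\subsection{A differential inequality}

Set $A_n(b)=-\log q_n(b)$. This is the free energy cost of a gap of length $n$,
and it is analogous to a surface tension. The following inequality is in the
spirit of those for the Ising model in \cite{BLP,ABF}.

\begin{prop}\label{prop_diff}
For $0\leq b<b'$, we have $A_n(b')\geq(b'-b)\,\mu_b(V_n)$. If $b>0$, we also
have $A_n(b')\geq\frac{b'}{b}A_n(b)$.
\end{prop}

\begin{proof}
Fix $\Lambda\ni0$ and $s>0$, and drop them from the notation. Let
$A(b)=-\log q_{n,\Lambda}(b,s)$, and write $U=U(x_0,y)$, so that
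$V_n=U(1,\cdot)-U(n,\cdot)$. Since $q_{n,\Lambda}$ is the ratio of the
normalizing constants of $\nu^n$ and $\nu^1$,
\[
A'(b)=\nu^1(U(1,\cdot))-\nu^n(U(n,\cdot)).
\]
The density of $\nu^n$ with respect to $\nu^1$ is proportional to
$e^{-bV_n}$, which is nondecreasing, while $U(n,\cdot)$ is nonincreasing. By
the FKG inequality, $\nu^n(U(n,\cdot))\leq\nu^1(U(n,\cdot))$. Hence
\[
A'(b)\geq\nu^1(V_n).
\]
In the same way $\nu^m(V_n)\leq\nu^1(V_n)$ for every $m$, so
$A'(b)\geq\mu_{\Lambda,b,s}(V_n)$. The last quantity is nondecreasing in $b$ by
(M1), which gives $A(b')\geq(b'-b)\mu_{\Lambda,b,s}(V_n)$.

Jensen's inequality gives $A(b)\leq b\,\nu^1(V_n)\leq bA'(b)$. Thus $A(b)/b$ is
nondecreasing. It remains to let $\Lambda\uparrow\Z$, and then $s\downarrow0$.
\end{proof}

\begin{cor}\label{cor_first}
Let $a<2$ and $b\geq0$. If $\mu_b(x_0\wedge\ell)=O(\ell^{1-\gamma})$ for some
$\gamma>a/2$, then $\mu_{b'}(x_0)<\infty$ for every $b'>b$.
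\end{cor}

\begin{proof}
By Lemma \ref{lem_lower}, $\mu_b(V_n)\geq cn^{2\gamma-a}$ for large $n$. By
Proposition \ref{prop_diff}, $q_n(b')$ decays faster than any power of $n$. We
conclude with \eqref{gaplaw}.
\end{proof}

\section{Proof of the main theorems}\label{sec_proofs}

Unless stated otherwise, constants may now depend on $K$, $\rho$ and $b$. They
do not depend on $s$ or on the choice of a Gibbs state.

\subsection{Proof of Theorem \ref{thm_convex} on convex correlations}

\emph{Step 1: if $a\leq2\alpha$, the transition is of first order for all
$b>0$.}

The measure $\mu_0$ is the product of the laws $K$, so that
$\mu_0(x_0\wedge\ell)=O(\ell^{1-\alpha})$. If $a<2\alpha$, Corollary
\ref{cor_first} applies with $b=0$.

If $a=2\alpha$, Lemma \ref{lem_lower} gives $\mu_0(V_n)\geq c\log n$ for large
$n$. By Proposition \ref{prop_diff}, $q_n(b)\leq n^{-cb}$ for large $n$. By
\eqref{gaplaw}, for every $b>0$ there is $\gamma>\alpha=a/2$ with
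$\mu_b(x_0\wedge\ell)=O(\ell^{1-\gamma})$. Corollary \ref{cor_first} applies
again, with $b$ arbitrarily small.

In the remaining steps, $a>2\alpha$. We set
$b_c=\inf\{b: q_\infty(b)=0\}$ and $\beta_c=\sqrt{b_c}$. Recall that
$q_\infty$ is nonincreasing. If $a>2$, then $q_n(b)\geq e^{-bv_n}$ is bounded
from below, and $b_c=\infty$.

\medskip
\emph{Step 2: as $s\to0$,}
\begin{equation}\label{Dasymp}
s^{-\alpha}D_b(s)\to\frac{c_K\Gamma(1-\alpha)}{\alpha}\,
\frac{\mu_b(x_0=1)}{K(1)}\,q_\infty(b).
\end{equation}

Let $n_0\geq2$ be a power of two. Summing Theorem \ref{thm_abstract} over
dyadic scales gives, for $n\geq n_0$,
\begin{equation}\label{telescope}
q_{n_0}(b,s)-q_n(b,s)\leq C\sqrt b\,e^{8sn}\,n_0^{\alpha-a/2},
\end{equation}
with $C$ independent of $b$.

Let $\pi_s$ be the probability measure on $\N$ proportional to $nK(n)e^{-sn}$.
Its normalizing constant is asymptotic to $c_K\Gamma(1-\alpha)s^{\alpha-1}$.
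Under $\pi_s$, the variable $sn$ converges in law to a Gamma distribution. By
\eqref{Dint} and \eqref{gaplaw}, it is enough to show that
$\sum_n\pi_s(n)q_n(b,s)\to q_\infty(b)$.

The upper bound follows from $q_n(b,s)\leq q_n(b)$. For the lower bound, keep
the terms with $n_0\leq n\leq T/s$, where by \eqref{telescope}
\[
q_n(b,s)\geq q_{n_0}(b,s)-C\sqrt b\,e^{8T}n_0^{\alpha-a/2}.
\]
Then let $s\to0$, $n_0\to\infty$ and $T\to\infty$, in this order.

For $b<b_c$ the limit in \eqref{Dasymp} is positive. With Lemma
\ref{lem_renewal}, this proves the first assertion of the theorem.

\medskip
\emph{Step 3: $b_c>0$, and $q_\infty(b_c)=0$ if $b_c<\infty$.}

Assume that $q_\infty(b)=0$, so that $a\leq2$. Letting $s\to0$ and then
$n\to\infty$ in \eqref{telescope}, and using monotonicity in $n$, we get
\begin{equation}\label{qbound}
q_n(b)\leq C\sqrt b\,n^{\alpha-a/2}\qquad(n\geq2).
\end{equation}
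By \eqref{Dint} and \eqref{gaplaw}, for $s\leq1/2$,
\[
D_b(s)\leq C(1+\sqrt b)\,s^{a/2}\quad\text{if }a<2,\qquad
D_b(s)\leq C(1+\sqrt b)\,s|\log s|\quad\text{if }a=2,
\]
with $C$ independent of $b$. Since $P$ is continuous in $b$, these bounds also
hold at $b=b_c$. They show that $D_{b_c}(s)=o(s^\alpha)$, so that
$q_\infty(b_c)=0$ by \eqref{Dasymp}. As $q_\infty(0)=1$, we get $b_c>0$. For
$a<2$, the bound on $D_{b_c}$ gives $f_{\beta_c}(u)\geq cu^{2/a}$.

\medskip
\emph{Step 4: if $a<2$ and $b>b_c$, the transition is of first order.}

Take $b_c<b_1<b$. By \eqref{qbound} at $b_c$ and the second inequality of
Proposition \ref{prop_diff},
\[
A_n(b_1)\geq\frac{b_1}{b_c}\Bigl(\frac a2-\alpha\Bigr)\log n-C .
\]
Hence $\mu_{b_1}(x_0=n)=O(n^{-1-\gamma})$ for some $\gamma\in(a/2,1)$, and
Corollary \ref{cor_first} applies.

\medskip
\emph{Step 5: if $a=2$ and $b\geq b_c$, the transition is of first order.}

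This is an analogue of the Thouless effect, proved for Ising models in
\cite{ACCN}. Suppose that $\mu_b(x_0)=\infty$. By the ergodic theorem, $L_i/i$
and $R_j/j$ converge almost surely to the conditional expectation of $x_0$
given the invariant sets, and this variable is unbounded. So, for any $T>1$,
there are $d_0\geq1$ and an event $G$ of positive measure, depending only on
$y$, on which $L_i+R_j\geq T(i+j)$ whenever $i+j\geq d_0$. On $G$, by
\eqref{gradient},
\[
V_n\leq d_0^2J(1)+C\sum_{d\geq d_0}d\,\min\bigl((Td)^{-2},\,n(Td)^{-3}\bigr)
\leq C_T+CT^{-2}\log n,
\]
with $C$ independent of $T$. Moreover,
$\mu_b(G\cap\{x_0=1\})\geq K(1)\mu_b(G)>0$. Therefore
$q_n(b)\geq c_Tn^{-Cb/T^2}$. For large $T$ this contradicts \eqref{qbound},
since $\alpha<1$.

\medskip
\emph{Step 6: if $a\leq2$, then $b_c<\infty$.}

This corresponds to the existence of a phase transition in long-range Ising
chains \cite{Dys,FS}, but here an induction is enough. In this step $s=0$,
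constants are independent of $b$, and $m_k=\mu_{[1,k],b,0}$. We claim that, for
$b$ large enough,
\begin{equation}\label{induction}
m_k(x_1+\dots+x_k\leq2k)\geq1/2\qquad\text{for all }k\geq0 .
\end{equation}
This is trivial for $k=0$. Assume it for all lengths smaller than $k$. Fix
$i\in[1,k]$, let $t=\min(i,k+1-i)$, and translate $[1,k]$ to an interval
$\Lambda$ so that $i$ is sent to $0$. Write $\nu^n=\nu^n_{\Lambda,b,0}$.

Let $\ell\leq t$ be a power of two, and $j=\lceil\ell/2\rceil-1$. By (M2) and
\eqref{induction} for the length $j$, both $L_j$ and $R_j$ are at most
$2j<\ell$ with $\nu^n$-probability at least $1/4$. On this event,
$N^\pm(\ell)\geq\ell/2$. Since $a\leq2$, each power of two
$\ell\leq\min(t,n/(2B))$ thus contributes at least a fixed positive constant to
the $\nu^n$-integral of \eqref{lower}. Also, $V_{n,\Lambda}\geq J(1)-J(2)>0$
for $n\geq2$. So there is $c_1>0$ such that
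\[
\nu^n(V_{n,\Lambda})\geq c_1\log(1+\min(t,n))\qquad(n\geq2).
\]
We have $1/q_{n,\Lambda}(b,0)=\nu^n(e^{bV_{n,\Lambda}})$. Put
$\eta=2^{-c_1b}$. If $c_1b\geq2$, Jensen's inequality yields
\begin{equation}\label{qsmall}
q_{n,\Lambda}(b,0)\leq(1+\min(t,n))^{-c_1b}\leq4\eta\,(t^{-2}+n^{-2})
\qquad(n\geq2).
\end{equation}
As $m_k(x_i=n)\leq K(n)q_{n,\Lambda}(b,0)/K(1)$, we deduce
\[
m_k\bigl((x_i-1)\wedge k\bigr)\leq C\eta\,(1+kt^{-2}).
\]
The sum over $i$ of the right-hand side is at most $C\eta k$. By Markov's
inequality, $m_k(x_1+\dots+x_k>2k)\leq C\eta$. This is at most $1/2$ if $b$ is
large enough, independently of $k$, and \eqref{induction} follows.

Finally, $q_n(b)\leq q_{n,\Lambda}(b,0)$ for every $\Lambda$. Letting
$t\to\infty$ in \eqref{qsmall} gives $q_n(b)\leq4\eta n^{-2}$, so
$q_\infty(b)=0$. \qed

\subsection{Proof of Theorem \ref{thm_neg} on negative correlations}

Let $\gamma=\min(\alpha,a/2)<1$. Set $g(n)=\log(2+n)$ if $a=2\alpha$, and
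$g(n)=1$ otherwise. Let $\mu$ be a Gibbs state with parameters $(b,s)$, where
$0<s\leq1$, and put $n_0=\lceil1/s\rceil$. We estimate $\mu(x_0)$.

\medskip
\emph{Step 1: gaps of length at most $2n_0$.}

The sequence $Q_n$ is now nondecreasing, and $Q_2\leq e^{bv_2}$. Summing
Theorem \ref{thm_abstract} over dyadic scales, we get for $n\leq2n_0$
\begin{equation}\label{negshort}
Q_n\leq Cn^{\alpha-\gamma}g(n),\qquad\text{whence}\qquad
p(n)\leq Cn^{-1-\gamma}g(n).
\end{equation}

\emph{Step 2: longer gaps.}

Let $\pi(n)=\mu(n\leq x_0<2n)$ and $G=\{b(V_{4n}-V_n)\leq sn/2\}$. For
$m\in[2n,4n)$, set $m'=\lfloor m/2\rfloor$. Then $m'\in[n,2n)$ and
$m-m'\geq n$, so \eqref{gibbs} gives
\[
\mu(\{x_0=m\}\cap G)\leq Ce^{-sn/2}p(m').
\]
On the other hand, Lemma \ref{lem_kac} and Markov's inequality give
\[
\mu(\{x_0\geq n\}\setminus G)\leq C(sn)^{-1/2}n^{-a/2}.
\]
Therefore $\pi(2n)\leq Ce^{-sn/2}\pi(n)+C(sn)^{-1/2}n^{-a/2}$. In terms of
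$t_j=2^jn_0\,\pi(2^jn_0)$, this implies
\[
t_{j+1}\leq Ce^{-2^{j-1}}t_j+C\,2^{j(1-a)/2}\,n_0^{1-a/2}.
\]
The coefficient of $t_j$ is at most $1/2$ from a fixed index on, and $a>1$.
Thus $\sum_jt_j\leq C(t_0+n_0^{1-a/2})$. Bounding $t_0$ with \eqref{negshort},
we obtain $\mu(x_01_{x_0\geq n_0})\leq Cn_0^{1-\gamma}g(n_0)$. Together with
Step 1, this gives
\begin{equation}\label{negupper}
\mu(x_0)\leq Cn_0^{1-\gamma}g(n_0),\qquad
\mu(x_0\geq n)\leq Cn^{-\gamma}g(n)\quad(n\leq n_0).
\end{equation}

\emph{Step 3: lower bounds.}

By \eqref{negupper}, there is $n_1$, independent of $s$, such that
$\mu(x_0<n_1)\geq1/2$ when $s\leq1/n_1$. Since
$\mu(x_0<n_1)\leq Ce^{bv_{n_1}}p(1)$, we get $p(1)\geq c$ for these $s$. As
$Q_n\geq p(1)$, it follows that $p(n)\geq cK(n)$ for $n\leq n_0$. If
$a\geq2\alpha$, we conclude that
\[
\mu(x_0)\geq cn_0^{1-\alpha}.
\]

Suppose that $a<2\alpha$, and let $\lambda$ be the law of $y$ given $x_0=1$.
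Jensen's inequality and \eqref{negshort} give
\[
b\,\lambda(V_{n_0})\leq\log(Q_{n_0}/p(1))\leq C\log n_0 .
\]
We also have $\lambda(x_i)\leq\mu(x_0)/p(1)$ for all $i\neq0$. By Lemma
\ref{lem_lower}, $\lambda(V_{n_0})\geq cn_0^{2-a}/\mu(x_0)^2$ for small $s$.
Hence
\[
\mu(x_0)\geq cn_0^{1-a/2}(\log n_0)^{-1/2}.
\]

\emph{Step 4: conclusion.}

By Lemma \ref{lem_state}, the bounds on $\mu(x_0)$ hold for $D_b'(s)$, for
almost every small $s$. After integration,
\begin{align*}
cs^\alpha&\leq D_b(s)\leq Cs^\alpha g(1/s)&&\text{if }a\geq2\alpha,\\
cs^{a/2}|\log s|^{-1/2}&\leq D_b(s)\leq Cs^{a/2}&&\text{if }a<2\alpha .
\end{align*}
The theorem follows from Lemma \ref{lem_renewal}. \qed

\subsection{Proof of Theorem \ref{thm_pos} on positive correlations}

Let $\mu$ be a Gibbs state with parameters $(b,s)$, where $0<s\leq1$. By
\eqref{gibbs} and invariance, the conditional law of any gap given all the
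others is at most $CK$.

Assume that $a<2\min(\alpha,1)$ and $b>0$, and fix $\gamma$ with
$a/2<\gamma<\min(\alpha,1)$. Let $\lambda$ be the law of $y$ given $x_0=n$. It
satisfies $\lambda(x_i\wedge\ell)\leq C\ell^{1-\gamma}$ for all $i\neq0$, with
$C$ independent of $n$. By Lemma \ref{lem_lower} and \eqref{gibbs}, for
$n\geq2B$,
\[
p(n)\leq2\mu\bigl(x_0=n,\ V_n\geq cn^{2\gamma-a}\bigr)
\leq CK(n)e^{-cbn^{2\gamma-a}} .
\]
So $\mu(x_0)$ is bounded independently of $s$, and $s\leq D_b(s)\leq Cs$. As
$D_b$ is concave, $D_b(s)/s$ has a finite positive limit at $0$. The transition
is therefore of first order.

Assume now that $\alpha<1$, $a>2\alpha$ and $b\leq1$. The following constants
are independent of $b$. We have $1=\sum p(n)\leq Cp(1)$, so
$Q_2\geq e^{-v_2}p(1)\geq c$. By Theorem \ref{thm_abstract},
$Q_n\geq Q_2-C\sqrt b$ for $n\leq1/s$. If $b$ is small enough, this gives
$p(n)\geq cK(n)$ for $n\leq1/s$. Since $p(n)\leq CK(n)e^{-sn}$ for all $n$, we
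obtain $\mu(x_0)\asymp s^{\alpha-1}$. Lemmas \ref{lem_state} and
\ref{lem_renewal} give $D_b(s)\asymp s^\alpha$ and
$f_\beta(u)\asymp u^{1/\alpha}$. \qed

\subsection{Proof of Theorem \ref{thm_contacts} on the critical point}

Fix $b_1$ with $\beta_c^2<b_1<b$. Then $\mu_{b_1}(x_0)<\infty$. This follows
from Theorem \ref{thm_convex} if $\alpha<1$, and from Corollary
\ref{cor_first}, applied to $\mu_0$, if $\alpha\geq1$. Let
$e_j(t)=\mu_t(J(R_j))$. By (M1) and Markov's inequality,
$e_j(t)\geq e_j(b_1)\geq cj^{-a}$ for $t\geq b_1$.

We have $\partial_t\log W_k(t,s)=\mu_{[1,k],t,s}(U_{[1,k]})$. For $s>0$, this
quantity divided by $k$ converges boundedly to $\sum_j\mu_{t,s}(J(R_j))$.
Integrating in $t$ and letting $s\downarrow0$, we get
\[
P(b,0)-P(b_1,0)=\int_{b_1}^b\sum_{j\geq1}e_j(t)\dd t .
\]
On the other hand, (M1) gives
$\partial_t\log W_k(t,0)\leq k\sum_{j\leq k}e_j(t)$. Moreover,
$W_{k+l}\geq W_kW_l$ since $J\geq0$, so that $\log W_k(b_1,0)\leq kP(b_1,0)$.
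Combining these facts,
\begin{equation}\label{droplet}
\log W_k(b,0)-kP(b,0)\leq-k\int_{b_1}^b\sum_{j>k}e_j(t)\dd t\leq-ck^{2-a}.
\end{equation}

Take $h=h_c(\beta)$, and write $z=e^{h+b/2}=e^{-P(b,0)}$. Let $x_0$ have law
$K$ and be independent of $(x_1,\dots,x_k)$, which has law
$\mu_{[1,k],b,0}$. The configurations with $k+1$ contacts contribute to $Z_N$
the amount
\[
z^{k+1}W_k(b,0)\,\operatorname{Prob}(x_0+\dots+x_k=N).
\]
On this event, one of the $k+1$ gaps is at least $N/(k+1)$, and its value is
determined by the others. The conditional law of each gap given the others is
at most $K/K(1)$. So the probability above is at most $C(k+1)^{2+\alpha}K(N)$.

Since $Z_N\geq zK(N)$, \eqref{droplet} shows that the annealed probability of
having exactly $k+1$ contacts is at most $C(k+1)^{2+\alpha}e^{-ck^{2-a}}$.
Summing this bound, and decreasing $c$, proves the theorem. \qed

\end{document}
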